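\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newcommand{\wm}{w_{\max}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\wt}{\operatorname{wt}}

\title{\Large A Simpler Algorithm for Bounded Knapsack\\ Via an Elementary Proximity Result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bounded Knapsack with $n$ items of weight at most $\wm$. Chen, Lian, Mao, and Zhang solved it in $\Ot(n+\wm^{12/5})$ time, and the exponent was soon lowered to $2$ [Bringmann '24; Jin '24]. These proofs rest on a structure theorem for dense subset sums. A recent simplification [Vaughn '26] works from Kneser's theorem instead.

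We give a short proof that needs neither. The key exchange lemma follows from one averaging step and one use of the pigeonhole principle, and the partition of the items is replaced by a single ordering of the weights. The resulting algorithm is deterministic and takes $O(n\log n+\wm^2\log^2\wm)$ time. The only outside result we use is the SMAWK algorithm, and plain bisection can replace it at the cost of one logarithm.
\end{abstract}

\section{Introduction}

An instance of Bounded Knapsack consists of a capacity $t$ and $n$ items. Item $i$ has weight $w_i$ and profit $p_i$ and is available in $u_i$ copies. All of these are non-negative integers given in binary. The task is to choose copies of total weight at most $t$ and largest total profit. The case in which every $u_i$ equals $1$ is 0-1 Knapsack.

Since $t$ and $\sum_i u_i$ may be huge, one would like a running time that depends only on $n$ and the largest weight $\wm$. Table~\ref{tab:knapsack} collects the bounds of this kind that matter here.\footnote{$\Ot(\cdot)$ suppresses polylogarithmic factors.}

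\begin{table}[!ht]
\centering
\caption{Algorithms for Bounded Knapsack. The bound (*) is for 0-1 Knapsack. The bound (**) is randomized and assumes polynomially bounded input numbers.}
\label{tab:knapsack}
\smallskip
\begin{tabular}{ll}
\toprule
Running time & Reference\\
\midrule
$\Ot(n\wm^2)$ & Eisenbrand and Weismantel \cite{EW20}\\
$O(n+\wm^3)$ & Polak, Rohwedder, and W\k{e}grzycki \cite{PRW21}\\
$\Ot(n+\wm^{12/5})$ & Chen, Lian, Mao, and Zhang \cite{CLMZ24}\\
$\Ot(n+\wm^2)$ & Bringmann \cite{Bri24}\\
$O(n+\wm^2\log^4\wm)$ (*) & Jin \cite{Jin24}\\
$O(n+\wm^2\log^3\wm)$ & Vaughn \cite{Vau26}\\
$\Ot(n+\wm^{1.961})$ (**) & Zhou \cite{Zho26}\\
$O(n\log n+\wm^2\log^2\wm)$ & This paper\\
\bottomrule
\end{tabular}
\end{table}

The cubic algorithm of Polak et al.~\cite{PRW21} is elementary. To go below it, Chen et al.~\cite{CLMZ24} proved an \emph{exchange lemma}: a multiset with many distinct elements and a multiset with a large sum have a positive subset sum in common. They derived it from the dense Subset Sum theorems of Bringmann and Wellnitz~\cite{BW21}, and so did Bringmann~\cite{Bri24} and Jin~\cite{Jin24} for their near-quadratic algorithms.

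The simplest earlier proof that we know of, for any exponent at most $12/5$, is due to Vaughn~\cite{Vau26}. It obtains an arithmetic progression of short sums from Kneser's theorem, realizes that progression inside the subset sums of the first multiset by means of popular pairs, and shows that the second multiset hits it. The algorithm then reduces the instance to a kernel, partitions the kernel by multiplicity level and by distance from the greedy boundary, and schedules the parts by scale.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Bounded Knapsack can be solved deterministically in $O(n\log n+\wm^2\log^2\wm)$ time, and hence in $\Ot(n+\wm^{12/5})$ time.
\end{theorem}

This contains the main theorem of~\cite{CLMZ24}. Our contribution is the proof, which is simpler than the earlier ones in two ways.
\begin{enumerate}
\item The exchange lemma is proved by direct counting. There is no structure theorem, no arithmetic progression, and no divisibility argument.
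\item The algorithm is one loop over the distinct weights, run once on each side of the greedy boundary. It needs no kernel and no partition into parts, and it does not use the classical $O(\wm)$ proximity bound.
\end{enumerate}
As a by-product, the term in $\wm$ has one logarithm fewer than in~\cite{Vau26}. The term $n\log n$ comes from sorting, and we make no attempt to remove it.

\subsection{Technique Overview}

\paragraph{The exchange lemma.}
Let $A$ and $B$ be multisets of integers in $\{1,\dots,w\}$. A classical argument compares each prefix sum of $A$ with the nearest prefix sum of $B$ below it. The difference takes at most $w$ values, so it repeats within $w$ steps, and a repetition yields a common subset sum.

Suppose that $A$ has $\rho$ distinct values, each in good supply. We advance through $A$ in blocks of $\Theta(\log w)$ elements, chosen greedily so that each block has $\Omega(\rho\log w)$ subset sums. We record a difference for \emph{every} positive subset sum of the current block. All differences lie in a range of length $O(w\log w)$, so one repeats within $O(w/\rho)$ blocks. A repetition still yields a common subset sum, because the complement of a subset of a block is again a subset of that block.

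\paragraph{The algorithm.}
As in~\cite{PRW21}, we correct the greedy solution by a dynamic program that handles all copies of one weight in time linear in the length of its table. We find an order of the weights with the following property: while $r$ weights remain, an optimal correction uses total weight $O(\wm^2\log\wm/r)$ on the weights handled so far. The table lengths therefore form a harmonic series.

\paragraph{Origin of the ideas.}
The dynamic program is that of~\cite{KP04,AT19,PRW21}. The two-case argument in Lemma~\ref{lem:order}, and the idea of ranking weights by how early they become frequent, come from Chen et al.~\cite{CLMZ24}; a related exchange appears in Deng, Jin, and Mao~\cite{DJM23}. The trade-off between $r$ weights and tables of length about $\wm^2/r$ is due to Bringmann~\cite{Bri24} and Jin~\cite{Jin24}. The lexicographic tie-breaking is used in~\cite{CLMZ24,Vau26}. Growing a set of subset sums by a well-chosen translate goes back to Erd\H{o}s and Heilbronn~\cite{EH64}. It is also standard that disjoint blocks of a zero-sum-free sequence contribute disjoint sets of sums; see~\cite[Chapter~5]{GH06}. What we believe to be new is the proof of Lemma~\ref{lem:exchange}, which combines these last two ideas with the prefix-sum argument, and the ordering in Lemma~\ref{lem:order}.

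\subsection{Further Related Work}

He and Xu~\cite{HX24} gave a simple randomized algorithm, but its exponent is $5/2$. The exponent $2$ was long regarded as optimal because of the $(\min,+)$-convolution hypothesis~\cite{CMWW19,KPS17}, which Alman and Vassilevska Williams~\cite{AV26} have now refuted. Zhou's algorithm~\cite{Zho26} combines subquadratic convolution with a lattice recursion that Chen, Mao, and Zhang developed for integer programming~\cite{CMZ26}. It is faster than ours and much more involved.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes notation and records two standard facts. Section~\ref{sec:exchange} proves the exchange lemma, and Section~\ref{sec:knapsack} proves Theorem~\ref{thm:main}. The appendix recalls the proof of the convolution subroutine.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are in base $2$. The sum of a multiset $X$ is $\Sigma_X$, and subsets of a multiset respect its multiplicities. Arithmetic operations and comparisons have unit cost. Every number we compute is polynomially bounded in $n$ and the input numbers.

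Items of weight zero can be taken in full, so we assume $w_i,u_i\ge1$. We also assume that $\wm\ge2$ and that not all copies fit, since the problem is otherwise solved by sorting.

Sort the items by non-increasing \emph{efficiency} $p_i/w_i$, and imagine all their copies written in a row in this order. The algorithm never builds this row. A solution is a set of copies. The total weight and total profit of a set $X$ of copies are $\wt(X)$ and $p(X)$.

\subsection{The Greedy and the Optimal Solution}

Let $g$ be the longest prefix of the row with $\wt(g)\le t$. Let $z$ be the optimal solution whose indicator vector is lexicographically largest. A copy is \emph{changed} if it belongs to exactly one of $g$ and $z$.

The end of $g$ cuts the row into the \emph{left side}, which is $g$, and the \emph{right side}. On each side we number the copies $1,2,\dots$, moving away from the cut. This number is the \emph{depth} of a copy.

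\begin{lemma}\label{lem:swap}
The changed copies have the following properties.
\begin{enumerate}
\item Their total weights on the two sides differ by less than $\wm$.
\item If $X$ and $Y$ are non-empty sets of changed copies on opposite sides, then $\wt(X)\ne\wt(Y)$.
\item Let $X$ be a non-empty set of unchanged copies and $Y$ a non-empty set of changed copies on the same side. If every copy in $Y$ is deeper than every copy in $X$, then $\wt(X)\ne\wt(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\wt(g)$ and $\wt(z)$ lie in $(t-\wm,t]$, since otherwise $g$ or $z$ could be extended by one more copy. This gives (i).

In (ii) and (iii), one of the two sets is disjoint from $z$, the other is contained in $z$, and the first entirely precedes the second in the row. If their weights were equal, we could put the first into $z$ in place of the second. The weight would stay the same. The profit would not drop, because earlier copies are at least as efficient. The indicator vector would grow lexicographically, contrary to the choice of $z$.
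\end{proof}

\subsection{Concave Convolution}

The following subroutine is standard~\cite{KP04,AT19,PRW21}. We recall its proof in Appendix~\ref{app:concave}.

\begin{lemma}\label{lem:concave}
Let $1\le a\le L$ and $0\le h\le L$ be integers. Let $T[0],\dots,T[L]\in\mathbb Z\cup\{-\infty\}$, and let $f(0),\dots,f(h)$ be integers with non-increasing differences. The values
\[
\max_{0\le j\le\min\{h,\,y/a\}}\bigl(T[y-ja]+f(j)\bigr),\qquad y=0,\dots,L,
\]
together with a maximizing $j$ for each finite value, can be computed in $O(L)$ time.
\end{lemma}

\section{An Elementary Exchange Argument}\label{sec:exchange}

We first observe that a set of integers can always be enlarged substantially by one of its translates.

\begin{lemma}\label{lem:grow}
Let $S$ be a finite set of integers and $V$ a finite non-empty set of positive integers. Then some $a\in V$ satisfies $|(S+a)\setminus S|\ge\frac12\min\{|S|,|V|\}$.
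\end{lemma}

\begin{proof}
Let $h=\min\{|S|,|V|\}$. If $x$ is the $j$-th largest element of $S$, then $x+a\in S$ for at most $j-1$ values $a\in V$. So the number of pairs $(x,a)\in S\times V$ with $x+a\notin S$ is at least $\sum_{j=1}^h(|V|-j+1)\ge h|V|/2$. Now average over $a$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $w\ge2$ be an integer, and put $\ell=\lceil2\log w\rceil$ and $K=26\ell w$. Let $\rho>0$ be real. Suppose that $A$ and $B$ are multisets of integers from $\{1,\dots,w\}$ such that
\begin{enumerate}
\item at least $\rho$ distinct integers occur at least $2K/\rho^2$ times each in $A$, and
\item $\Sigma_B\ge Kw/\rho$.
\end{enumerate}
Then $A$ and $B$ have non-empty subsets with the same sum.
\end{lemma}

\begin{proof}
By (i) we have $\rho\le w$. Put $k=\lceil12w/\rho\rceil\le13w/\rho$.

\paragraph{Building the blocks.}
We remove disjoint blocks $A_1,\dots,A_k$ of $2\ell$ elements each from $A$, one element at a time. This removes $2\ell k\le K/\rho$ elements in all, which can use up at most $\rho/2$ of the integers in (i). So at least $\rho/2$ distinct values are available at every step.

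Let $S$ be the set of subset sums of the block under construction, initially $\{0\}$. Adding an element $a$ turns $S$ into $S\cup(S+a)$. By Lemma~\ref{lem:grow}, we can choose an available $a$ that increases $|S|$ by at least $\frac12\min\{|S|,\rho/2\}$. Since $(3/2)^\ell\ge w\ge\rho$, we have $|S|\ge\rho/2$ after $\ell$ steps. Each of the other $\ell$ steps then adds at least $\rho/4$ sums. Thus every block has at least $\ell\rho/4$ distinct positive subset sums.

\paragraph{Finding a repetition.}
Let $\alpha_i=\Sigma_{A_1}+\dots+\Sigma_{A_{i-1}}$, so that $\alpha_i<2\ell kw\le\Sigma_B$. List $B$ in any order, and let $\beta_i$ be the largest prefix sum of this list, possibly $0$, that does not exceed $\alpha_i$. Then $0\le\alpha_i-\beta_i<w$.

For every $i\le k$ and every positive subset sum $s$ of $A_i$, consider the number $\alpha_i-\beta_i+s$. There are at least $k\ell\rho/4\ge3\ell w$ pairs $(i,s)$, and each gives a positive integer smaller than $w+2\ell w\le3\ell w$. So two pairs give the same number, and they must come from different blocks. That is, there are $i<j$ and non-empty subsets $X\subseteq A_i$ and $Y\subseteq A_j$ with
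\[
\alpha_i-\beta_i+\Sigma_X=\alpha_j-\beta_j+\Sigma_Y .
\]
Rearranging,
\[
\beta_j-\beta_i=\Sigma_{A_i\setminus X}+\Sigma_{A_{i+1}}+\dots+\Sigma_{A_{j-1}}+\Sigma_Y .
\]
The right-hand side is the sum of a non-empty subset of $A$. The left-hand side is therefore a positive difference of two prefix sums of $B$, and so it is the sum of a non-empty subset of $B$.
\end{proof}

\section{An $\Ot(n+\wm^2)$-time Algorithm for Knapsack}\label{sec:knapsack}

From now on $K=O(\wm\log\wm)$ is the number defined in Lemma~\ref{lem:exchange} for $w=\wm$. The two sides of the row are treated separately and in the same way. Fix one side, let $W$ be the set of weights that occur on it, and let $q=|W|\le\wm$. Unless we say otherwise, all copies below lie on this side.

\subsection{Structural Part -- Ordering the Weights}

For $a\in W$, let $d(a,j)$ be the depth of the $j$-th shallowest copy of weight $a$, or $\infty$ if there are fewer than $j$ such copies. We remove the weights from $W$ one at a time. For $r=q,q-1,\dots,1$, put $m_r=\lceil8K/r^2\rceil$ and
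\begin{equation}\label{eq:rule}
\text{remove, among the $r$ remaining weights, a weight $a_r$ that maximizes } d(a_r,2m_r-1).
\end{equation}
This order can be found without knowing $z$.

\begin{lemma}\label{lem:order}
For each $r\in\{1,\dots,q\}$, the changed copies with weight in $\{a_r,\dots,a_q\}$ have total weight at most $35K\wm/r$.
\end{lemma}

\begin{proof}
Let $\tau_j=d(a_j,2m_j-1)$, and choose $s\in\{r,\dots,q\}$ with $\tau_s$ smallest. We call a copy \emph{shallow} if its depth is less than $\tau_s$, and \emph{deep} otherwise.

\paragraph{Shallow copies.}
For $j\ge r$ we have $\tau_s\le\tau_j$, so at most $2m_j-2<16K/j^2$ copies of weight $a_j$ are shallow. Since $\sum_{j\ge r}1/j^2\le2/r$, the shallow copies with weight in $\{a_r,\dots,a_q\}$ weigh at most $32K\wm/r$ in total.

\paragraph{Deep copies.}
Let $Y$ be the set of all deep changed copies. As $s\ge r$, it suffices to show that $\wt(Y)<3K\wm/s$. Suppose not. Then $Y$ is non-empty, so $\tau_s$ is finite.

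By rule~\eqref{eq:rule}, each of the weights $a_1,\dots,a_s$ has at least $2m_s-1$ copies of depth at most $\tau_s$. Among these, at least $m_s$ are unchanged or at least $m_s$ are changed. One of the two alternatives holds for at least $s/2$ of the weights. In either case we apply Lemma~\ref{lem:exchange} with $\rho=s/2$. It requires multiplicity $8K/s^2\le m_s$ in $A$, and it requires $\Sigma_B\ge2K\wm/s$.

\paragraph{Case (i).}
At least $s/2$ weights each have $m_s$ unchanged copies of depth at most $\tau_s$. Let $A$ be the multiset of weights of these copies, and $B$ the multiset of weights of $Y$. Every copy in $Y$ is deeper than all of these copies, because the copy at depth $\tau_s$ cannot be both changed and unchanged. The subsets given by Lemma~\ref{lem:exchange} contradict Lemma~\ref{lem:swap}(iii).

\paragraph{Case (ii).}
At least $s/2$ weights each have $m_s$ changed copies. Let $A$ be the multiset of weights of these copies, and $B$ the multiset of weights of the changed copies on the other side. Lemma~\ref{lem:swap}(i) and $s\le K$ give $\Sigma_B>\wt(Y)-\wm\ge2K\wm/s$. The subsets given by Lemma~\ref{lem:exchange} contradict Lemma~\ref{lem:swap}(ii).
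\end{proof}

\subsection{Algorithmic Part}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sort the items and find $g$ by a scan. If an item has copies on both sides, split it into two items. For each side and each weight, list the items of that weight by increasing depth, and store the depth at which each item begins. This takes $O(n\log n+\wm)$ time. Afterwards the $j$ shallowest copies of any weight can be enumerated in $O(j)$ time.

\paragraph{Computing the order.}
Step $r$ of rule~\eqref{eq:rule} takes $O(rm_r)=O(r+K/r)$ time. All steps together take $O(\wm^2+K\log\wm)=O(\wm^2)$ time.

\paragraph{The table of one side.}
The \emph{gain} of a copy is its profit if it lies on the right side, and minus its profit if it lies on the left. Let $f_a(j)$ be the total gain of the $j$ shallowest copies of weight $a$. Among copies of one weight, the gain does not increase with depth. So $f_a$ has non-increasing differences, and no $j$ copies of weight $a$ gain more than $f_a(j)$.

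Put $L_r=\lfloor35K\wm/r\rfloor$. Start with $T_{q+1}[0]=0$, and read every undefined entry as $-\infty$. For $r=q,\dots,1$, compute
\[
T_r[y]=\max_j\bigl(T_{r+1}[y-ja_r]+f_{a_r}(j)\bigr),\qquad y=0,\dots,L_r,
\]
where $j$ runs from $0$ to the smaller of $y/a_r$ and the number of copies of weight $a_r$. By Lemma~\ref{lem:concave}, step $r$ takes $O(L_r)$ time. The total is
\[
O\Bigl(\sum_{r=1}^{q}\frac{K\wm}{r}\Bigr)=O(\wm^2\log^2\wm).
\]

Every finite entry $T_r[y]$ is the gain of some set of copies of total weight $y$. Conversely, let $C_r$ be the set of changed copies with weight in $\{a_r,\dots,a_q\}$. Lemma~\ref{lem:order} gives $\wt(C_r)\le L_r$. By downward induction on $r$, the entry $T_r[\wt(C_r)]$ is at least the gain of $C_r$: in the recurrence, take $j$ to be the number of changed copies of weight $a_r$.

\paragraph{Combining the two sides.}
Let $T^-$ and $T^+$ be the tables $T_1$ of the left and the right side. We return
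\[
p(g)+\max\bigl\{T^-[x]+T^+[y]\;:\;\wt(g)-x+y\le t\bigr\},
\]
which takes $O(K\wm)$ time using the prefix maxima of $T^+$. Every finite candidate is the profit of a feasible solution, obtained from $g$ by dropping copies of total weight $x$ and adding copies of total weight $y$. When $x$ and $y$ are the total weights of the changed copies on the two sides, the candidate is at least $p(z)$. So the value returned is optimal. Following the stored maximizers back through the tables gives an optimal solution within the same time bound.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:concave}}\label{app:concave}

Let $Q\ge1$ bound the absolute values of the finite entries of $T$ and $f$. Replace each $-\infty$ in $T$ by $-5Q$. Extend $f$ to all integers by letting it fall by $5Q$ with each step away from $\{0,\dots,h\}$. The extended $f$ is still concave. A finite term of the original maximum is at least $-2Q$, while any term that uses a new value is at most $-3Q$. So we may work with the new values and report every result below $-2Q$ as $-\infty$.

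Fix $c\in\{0,\dots,a-1\}$ and put $N=\lfloor(L-c)/a\rfloor+1$. The values required for $y\equiv c\pmod a$ are the row maxima of the $N\times N$ matrix
\[
M[i,k]=T[c+ka]+f(i-k),\qquad 0\le i,k<N .
\]
Concavity of $f$ gives
\begin{equation}\label{eq:monge}
M[i,k]+M[i',k']\ge M[i,k']+M[i',k]\qquad\text{for } i<i' \text{ and } k<k'.
\end{equation}
Given constant-time access to an $N\times N$ matrix satisfying~\eqref{eq:monge}, the SMAWK algorithm~\cite{AKMSW87} locates a maximum in every row in $O(N)$ time. Summing over $c$ gives $O(L)$. \qed

\medskip
SMAWK can be avoided as follows. By~\eqref{eq:monge}, the position of the rightmost maximum of a row is non-decreasing in the row index. Scan the middle row, then recurse on the rows above it and the rows below it, each with the columns that remain possible. This takes $O(N\log(2N))$ time. With this substitute the proof cites nothing at all and gives the bound $O(n\log n+\wm^2\log^3\wm)$.

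\end{document}
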